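\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\overline{\Gamma}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[An envelope proof of the sharp maximum estimates]
{An envelope proof of the sharp maximum estimates\\ for uniformly elliptic equations}
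\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two sharp maximum estimates of Chen, Trudinger
and Wang for linear elliptic equations with measurable coefficients. The
first is Pucci's conjecture, and the second concerns coefficients with
prescribed eigenvalue bounds. Both follow, in all dimensions at once, from an
Aleksandrov inequality of fractional order. The argument uses the classical
Morse inequalities and a Perron envelope, and requires no existence or
regularity theorem for nonlinear equations. We also reprove the optimality of
both exponents and shorten the formula for the second.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded open set $\Omega\subset\R^n$, $n\geq2$, and the operator
$A:D^2u=\sum a_{ij}(x)D_{ij}u$, where $A$ is measurable, symmetric and
uniformly elliptic. The problem is to decide for which $p$ one has
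\begin{equation}\label{eqmax}
 \sup_\Omega u\leq\sup_{\partial\Omega}u^+
 +C(\diam\Omega)^{2-n/p}\norm{(A:D^2u)^-}_{L^p(\Omega)}
\end{equation}
for all $u\in W^{2,p}_{\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$.
Here $t^\pm=\max\{\pm t,0\}$.

The exponent $p=n$ is provided by the theorem of Aleksandrov, Bakelman and
Pucci \cite[Chapter 9]{GT}. In 1966 Pucci \cite{Pucci} predicted that, under
the normalization
\begin{equation}\label{eqtrace}
 \tr A=1,\qquad A\geq\delta I,\qquad 0<\delta\leq1/n,
\end{equation}
the threshold is
\[
 P_{\mathrm{tr}}(n,\delta)=\max\{n/2,\ n[1-(n-1)\delta]\}.
\]
Some exponent below $n$ was reached by Fabes and Stroock \cite{FS}. Astala,
Iwaniec and Martin \cite{AIM} settled the planar case, and Kuo and Trudinger
\cite{KT} treated integer exponents; see also \cite{T20}. The full conjecture
was recently established by Chen, Trudinger and Wang \cite{CTW} and,
independently, by Hung and Wu \cite{HW}.

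\begin{theorem}[\cite{CTW,HW}]\label{thmtrace}
If $A$ satisfies \eqref{eqtrace} and $p>P_{\mathrm{tr}}(n,\delta)$, then
\eqref{eqmax} holds with $C=C(n,p,\delta)$.
\end{theorem}

The paper \cite{CTW} also determines the threshold for the class
\begin{equation}\label{eqbox}
 \lambda I\leq A\leq\Lambda I,\qquad \rho=\Lambda/\lambda\geq1 .
\end{equation}
To describe it, take integers $1\leq m<d$ and a number $a>0$. For
$h=(h_0,\ldots,h_m)$ put
\begin{equation}\label{eqT}
 (T_ah)_j=\frac{(d-j)(h_j-h_{j+1})+ja(h_j-h_{j-1})}{1+a},
 \qquad 0\leq j<m.
\end{equation}
On vectors with $h_m=0$ this is the action of an $m\times m$ tridiagonal
matrix $K$. Write $\kappa(d,m,a)$ for the least eigenvalue of $K$, and set
\begin{equation}\label{eqP}
 \kappa_{d,m}(\rho)=\kappa\Big(d,m,\frac{d-m}{m\rho}\Big),\qquad
 P_n(\rho)=\max\Big\{\frac n2,\ \max_{1\leq m<d\leq n}\kappa_{d,m}(\rho)\Big\}.
\end{equation}

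\begin{theorem}[\cite{CTW}]\label{thmbox}
If $A$ satisfies \eqref{eqbox} and $p>P_n(\rho)$, then \eqref{eqmax} holds
with $C=C(n,p,\lambda,\Lambda)$.
\end{theorem}

Neither range can be enlarged. The first assertion below is due to
\cite{Pucci,CTW}; the second appears to be new.

\begin{theorem}\label{thmsharp}
Let $n\geq3$. No constant makes \eqref{eqmax} valid throughout the class
\eqref{eqtrace} if $1\leq p\leq P_{\mathrm{tr}}(n,\delta)$, or throughout the
class \eqref{eqbox} if $1\leq p\leq P_n(\rho)$, even for smooth $A$ and $u$
on $\overline{B_1}$ with $u=0$ on $\partial B_1$. Moreover, $P_n(\rho)$ equals
\[
 P_n^*(\rho):=\max\Big\{\frac n2,\ \max_{1\leq m<n}\kappa_{n,m}(\rho)\Big\}.
\]
\end{theorem}

The proof in \cite{CTW} rests on boundary Morse theory, regularity for the
Hessian obstacle problem and Wolff potential estimates. It also needs a
separate algebraic analysis of each coefficient class, by interlacing in one
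case and by Krawtchouk polynomials in the other. The proof of
Theorem~\ref{thmtrace} in \cite{HW} estimates adjoint solutions. It uses the
smooth solvability of Monge--Amp\`ere equations, the Krylov--Safonov Harnack
inequality, and an additional argument with the $2$-Hessian equation when
$n=3$. We need none of these tools. Our proof has the following steps.

\begin{enumerate}
\item For a noninteger $q$ and $k=\lfloor q\rfloor$, take the function $Q$ of
degree $q$ introduced in \cite{CTW} on the G\aa rding cone $\Gamma_k$. By the
ordinary Morse inequalities, a compactly supported perturbation of $|x|^2/2$
cannot lower the integral of $Q$.

\item Let $\Gamma_q$ be the part of $\Gamma_k$ where $Q>0$. This cone is
preserved when an eigenvalue is raised or two eigenvalues are averaged. The
reason is that, along either motion, $Q$ is supported from below by a
polynomial of degree at most two.

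\item Averaging reduces both coefficient classes to spectra with two values.
On these spectra, Euler's identity for $Q$ is the relation $T_ah=qh$, and
both thresholds can be read off.

\item Follow Aleksandrov's argument, with a Perron envelope in place of the
convex envelope. A translation shows that it is $C^{1,1}$. The outcome is
\[
 \sup_\Omega u\leq\sup_{\partial\Omega}u+C(\diam\Omega)^{2-n/q}
 \Big(\int_{\{-D^2u\in\Gamma_q\}}Q(-D^2u)\,dx\Big)^{1/q}.
\]
\end{enumerate}

Section 2 fixes notation, Section 3 carries out step (1), and Section 4
contains the algebra. The envelope is studied in Section 5, and
Theorems~\ref{thmtrace} and~\ref{thmbox} are deduced in Section 6.
Section 7, which is not needed for the estimates, proves
Theorem~\ref{thmsharp}.

\medskip
\noindent\underline{Attribution.}
The function $Q$, the use of Morse inequalities to bound its integral,
Lemma~\ref{lemboundary}, and the plan of working on a contact set come from
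\cite{CTW}. We prove everything that we use from that paper. Counting
critical points to obtain Hessian integral inequalities goes back to
\v Sver\'ak \cite{Sverak}. For integration over the parameter in the plane,
see \cite{BMS,Guerra}. Memana, Trudinger and Yung \cite{MTY} found $Q$ and
$\Gamma_q$ for $n=2$ and proved planar estimates closely related to step (4).
The translation argument for envelopes is in the tradition of Bedford and
Taylor \cite{BT}, the local modification is the usual one in Perron's method
\cite{CIL}, and the radial barrier is used as in \cite{TW}. The new points
are Lemma~\ref{lemtransfer} (negative eigenvalues alone are averaged in
\cite{CTW}), Lemma~\ref{lemtwo}, and the direct argument of Section 5.
A third proof of Theorem~\ref{thmtrace}, not covering Theorem~\ref{thmbox},
is mentioned in \cite{CTW}; we have not seen it.

\section{Preliminaries}

The entries of a vector $\mu$, or the eigenvalues of $H\in\Sym(n)$, are
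listed as $\mu_1\geq\cdots\geq\mu_n$. Symmetric functions and symmetric sets
of vectors are transferred to matrices through the eigenvalues. Let $\sigma_j$
be the elementary symmetric functions, with $\sigma_0=1$, and let
$\Gamma_k=\{\sigma_1>0,\ldots,\sigma_k>0\}$.

We use four standard facts \cite{Garding,CNS,Wang}. The set $\Gamma_k$ is an
open convex cone, both in $\R^n$ and in $\Sym(n)$. It is preserved by raising
an entry. The function $\sigma_k$ vanishes on its boundary. For $k\geq2$,
removing any entry from a vector of $\Gamma_k$ leaves a vector of
$\Gamma_{k-1}$. By the last fact, $\mu_k+\cdots+\mu_n>0$ on $\Gamma_k$, so
\begin{equation}\label{eqsmall}
 \mu_k>0\ \text{ on }\Gamma_k,\qquad
 |\mu_i|\leq n\mu_k\ \text{ on }\G_k\ \text{ for }i\geq k .
\end{equation}

Until the end of Section 5, fix a noninteger $q\in(n/2,n)$ and put
$k=\lfloor q\rfloor$. Thus $1\leq k\leq n-1$. For $\mu\in\R^n$ and $t>0$ let
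\[
 \Phi(\mu,t)=(-1)^k\sum_{j=0}^n\frac{(-1)^j\sigma_j(\mu)\,t^{q-j}}{q-j}.
\]
This function is symmetric in $\mu$, affine in each entry of $\mu$, and
homogeneous of degree $q$ in $(\mu,t)$. Also
\begin{equation}\label{eqdt}
 \partial_t\Phi(\mu,t)=(-1)^kt^{q-n-1}\prod_{i=1}^n(t-\mu_i).
\end{equation}
On $\G_k$ define
\[
 Q(\mu)=\Phi(\mu,\mu_k)\ \text{ if }\mu_k>0,\qquad Q(\mu)=0\ \text{ if }\mu_k=0 .
\]
By \eqref{eqsmall}, every term of $\Phi(\mu,\mu_k)$ is
$O(|\mu|^{k-1}\mu_k^{q-k+1})$. Hence $Q$ is continuous on $\G_k$, and
$|Q(\mu)|\leq C|\mu|^q$. Partial fractions give
$Q(I)=n!/\prod_{j=0}^n|q-j|>0$. We set
\[
 \Gamma_q=\{\mu\in\Gamma_k:Q(\mu)>0\},
\]
an open cone.

The minima of $A:H$ over the class \eqref{eqtrace} and over
$\{I\leq A\leq\rho I\}$ are, respectively, the concave functions
\[
 F_\delta(H)=[1-(n-1)\delta]\mu_n+\delta\sum_{i<n}\mu_i,\qquad
 M_\rho(H)=\sum_i\mu_i^+-\rho\sum_i\mu_i^- .
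\]
Finally, given $d$ and $a$, let $v_j\in\R^d$ have $j$ entries equal to $-a$
and $d-j$ entries equal to $1$.

\begin{lemma}\label{lemK}
Let $1\leq m<d$, $a>0$ and $\kappa=\kappa(d,m,a)$.
\begin{itemize}
\item[(i)] If $\Psi:\R^d\to\R$ is symmetric and affine in each variable, and
$h_j=\Psi(v_j)$, then $\frac d{ds}\Psi(sv_j)\big|_{s=1}=(T_ah)_j$ for
$0\leq j<m$.
\item[(ii)] The number $\kappa$ depends continuously on $a$, and
$\kappa\leq d/(1+a)$, with equality for $m=1$. There are
$\ell_0,\ldots,\ell_{m-1},\ell_*>0$ such that, for every $h\in\R^{m+1}$,
\begin{equation}\label{eqpair}
 \sum_{j<m}\ell_j(T_ah)_j=\kappa\sum_{j<m}\ell_jh_j-\ell_*h_m .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
At $v_j$, the partial derivative of $\Psi$ is $(h_j-h_{j+1})/(1+a)$ in a
variable equal to $1$, and $(h_{j-1}-h_j)/(1+a)$ in a variable equal to $-a$.
This gives (i).

The entries of $K$ next to the diagonal are negative, so $K$ is diagonally
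similar to a symmetric matrix. Its eigenvalues are therefore real and
continuous in $a$, and $\kappa\leq K_{00}=d/(1+a)$. The Perron--Frobenius
theorem, applied to $cI-K$ with $c$ large, gives a positive left eigenvector
$\ell$ for $\kappa$. Then \eqref{eqpair} holds with
$\ell_*=\ell_{m-1}(d-m+1)/(1+a)$.
\end{proof}

\section{Morse inequalities and a Hessian integral}

We recall the Morse inequalities on $\R^n$
\cite[Theorem 3.5 and \S5]{Milnor}. Suppose that a smooth function $g$ tends
to $+\infty$ at infinity and has finitely many critical points, all
nondegenerate. If $m_j$ of them have index $j$, then
\begin{equation}\label{eqmorse}
 \sum_{j=0}^nm_js^j=1+(1+s)P(s),
\end{equation}
where $P$ is a polynomial with nonnegative coefficients. If $g$ tends to
$-\infty$ instead, apply this to $-g$ and replace $s$ by $1/s$. One obtains
the same statement with $s^n$ in place of the term $1$.

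\begin{proposition}\label{propintegral}
Suppose that $z=\frac12|x|^2+\phi$, where $\phi\in C^{1,1}(\R^n)$ has compact
support, and that $D^2z\in\G_k$ almost everywhere. Then
\[
 \int_{\R^n}\big[Q(D^2z)-Q(I)\big]\,dx\geq0 .
\]
\end{proposition}

\begin{proof}
Mollify $\phi$ and multiply it by $1-\varepsilon$. By convexity, the new
Hessian $D^2z$ lies in $\varepsilon I+\G_k$. It converges boundedly almost
everywhere to the old one as $\varepsilon\to0$. We may therefore assume that
$\phi$ is smooth and that $\mu_k(D^2z)\geq\varepsilon$ for some
$\varepsilon\in(0,1)$.

When $\mu_k(H)\geq\varepsilon$, formula \eqref{eqdt} gives
\[
 Q(H)=\Phi(H,\varepsilon)+\int_\varepsilon^\infty t^{q-n-1}G_t(H)\,dt,\qquad
 G_t(H)=(-1)^{n-k}\det(H-tI)\,\ind_{\{\mu_k(H)>t\}} .
\]
Let $B$ be an open ball containing the support of $\phi$. Since
$\Phi(H,\varepsilon)$ is a linear combination of minors of $H$, the integral
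of $\Phi(D^2z,\varepsilon)$ over $B$ does not depend on $\phi$. It remains
to prove that
\begin{equation}\label{eqGt}
 \int_B\big[G_t(D^2z)-G_t(I)\big]\,dx\geq0\qquad(t\neq1).
\end{equation}

Put $g_y(x)=z(x)-\frac t2|x|^2-y\cdot x$, and let $g_y^0$ be the same function
with $\phi=0$. By Sard's theorem, for almost every $y$ the critical points of
$g_y$ are nondegenerate. They lie in a compact set, so they are finite in
number. With $r=n-k$, define
\[
 N(g)=\sum_{j\leq r}(-1)^{r-j}m_j(g).
\]
This is the coefficient of $s^r$ in $(1+s)^{-1}\sum m_js^j$. The only critical
point of $g_y^0$ has index $0$ if $t<1$ and index $n$ if $t>1$. In both cases
$N(g_y)-N(g_y^0)$ is a coefficient of the polynomial $P$ in \eqref{eqmorse},
and hence is nonnegative.

An invertible matrix $H-tI$ has index $j\leq r$ exactly when $\mu_k(H)>t$,
and then $G_t(H)=(-1)^{r-j}|\det(H-tI)|$. Moreover, $g_y$ and $g_y^0$ have the
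same critical points outside $B$. The area formula for the maps $Dg_0$ and
$Dg_0^0$ therefore identifies the integral in \eqref{eqGt} with
$\int_{\R^n}[N(g_y)-N(g_y^0)]\,dy\geq0$.
\end{proof}

\section{Matrix estimates}

We first show that $Q$ is positive nowhere on $\G_k$ except in $\Gamma_q$.

\begin{lemma}\label{lemboundary}
We have $Q\leq0$ on $\partial\Gamma_k$.
\end{lemma}

\begin{proof}
For $l\geq1$ and a vector $\nu\in\G_l$ of any length at least $l$, put
\[
 R_l(\nu)=(-1)^l\Big[\ind_{\{\nu_l<1\}}\prod_i(1-\nu_i)
 -\sum_{j<l}(-1)^j\sigma_j(\nu)\Big].
\]
We claim that $R_l(\nu)\geq0$. If $\nu_1<1$, then $D(s)=\prod_i(1-s\nu_i)$ is
positive on $[0,1]$, and there
\[
 (-1)^lD^{(l)}(s)=l!\,D(s)\,
 \sigma_l\Big(\frac{\nu_1}{1-s\nu_1},\frac{\nu_2}{1-s\nu_2},\ldots\Big)\geq0,
\]
because $\nu_i/(1-s\nu_i)\geq\nu_i$. The claim is then Taylor's formula.
If $\nu_1\geq1$, let $\nu'$ be $\nu$ with $\nu_1$ removed. Then $R_1(\nu)=1$,
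while for $l\geq2$ we have $\nu'\in\G_{l-1}$ and
\[
 R_l(\nu)=(\nu_1-1)R_{l-1}(\nu')+\sigma_{l-1}(\nu').
\]
The claim follows by induction on $l$.

Now let $\mu\in\partial\Gamma_k$, so that $\sigma_k(\mu)=0$. By homogeneity
and the definition of $Q$, we may assume $\mu_k=1$. Then $(-1)^kR_k(s\mu)$
equals $\sum_{j>k}(-s)^j\sigma_j(\mu)$ for $s<1$, and equals
$-\sum_{j<k}(-s)^j\sigma_j(\mu)$ for $s\geq1$. Integrating these monomials
gives
\[
 Q(\mu)=-\int_0^\infty s^{-q-1}R_k(s\mu)\,ds\leq0 .\qedhere
\]
\end{proof}

The next lemma is the step that treats both coefficient classes at once.

\begin{lemma}\label{lemtransfer}
A vector of $\Gamma_q$ remains in $\Gamma_q$ when one entry is raised, or
when any group of entries is replaced by copies of its mean.
\end{lemma}

\begin{proof}
Let $\mu\in\Gamma_q$ and $b=\mu_k>0$. Take $e=e_i$ or $e=e_i-e_j$, and set
\[
 \varphi(s)=\Phi(\mu+se,b),\qquad J=\{s\in\R:\mu+se\in\Gamma_k\}.
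\]
Then $J$ is an open interval containing $0$, and $\varphi(0)=Q(\mu)>0$.

Let $s\in J$, and let $\nu$ be the decreasing rearrangement of $\mu+se$.
At most one entry has risen and at most one has fallen. Hence
$\nu_{k+1}\leq b\leq\nu_{k-1}$, where $\nu_0=+\infty$. By \eqref{eqdt}, the
maximum of $\Phi(\nu,t)$ over positive $t\in[\nu_{k+1},\nu_{k-1}]$ is attained
at $t=\nu_k$. Thus
\begin{equation}\label{eqsupport}
 \varphi(s)\leq Q(\mu+se)\qquad(s\in J).
\end{equation}
By continuity and Lemma~\ref{lemboundary}, $\varphi\leq0$ at each finite
endpoint of $J$.

If $e=e_i$, then $\varphi$ is affine. Also $J=(s_0,\infty)$, and $s_0$ is
finite because $\sigma_1>0$ on $\Gamma_k$. So $\varphi$ is increasing, and
\eqref{eqsupport} gives $\mu+se\in\Gamma_q$ for $s>0$.

If $e=e_i-e_j$, let $s_*$ be the value of $s$ at which the two moving entries
agree. By symmetry, $J$ is centred at $s_*$ and
\[
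 \varphi(s)=\varphi(s_*)+\gamma(s-s_*)^2 .
\]
If $J$ is bounded, the sign at its endpoints forces $\gamma<0$. If $J=\R$,
then $k=1$, since $\sigma_2(\mu+se)\to-\infty$. In that case $q<2$, so
\eqref{eqsupport} and $|Q(\nu)|\leq C|\nu|^q$ force $\gamma\leq0$. In either
case $\varphi(s)\geq\varphi(0)>0$ between $0$ and $s_*$. Thus two entries can
be moved towards each other without leaving $\Gamma_q$.

To average a group, move an entry above the mean and an entry below the mean
towards each other until one of them reaches it. Finitely many such moves
suffice.
\end{proof}

\begin{lemma}\label{lemtwo}
Let $d=n$, $1\leq m<n$ and $a>0$. If $v_m\in\Gamma_q$, then
$q<\kappa(n,m,a)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemtransfer}, $v_0,\ldots,v_m\in\Gamma_q$. The $k$th largest
entry of each is positive, so it is $1$. Hence $h_j:=\Phi(v_j,1)=Q(v_j)>0$
for $j\leq m$. Differentiate the identity $\Phi(sv_j,1)=s^q\Phi(v_j,1/s)$ at
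$s=1$. Since $\partial_t\Phi(v_j,1)=0$ by \eqref{eqdt},
Lemma~\ref{lemK}(i) gives $(T_ah)_j=qh_j$ for $j<m$. Now \eqref{eqpair} reads
\[
 \big(\kappa(n,m,a)-q\big)\sum_{j<m}\ell_jh_j=\ell_*h_m>0 .\qedhere
\]
\end{proof}

Define $\delta_q\in(0,1/n)$ by $q=n[1-(n-1)\delta_q]$. Then
\begin{equation}\label{eqFq}
 nF_{\delta_q}(\mu)=q\mu_n+\frac{n-q}{n-1}\sum_{i<n}\mu_i .
\end{equation}

\begin{corollary}\label{cortrace}
On $\Gamma_q$ we have $F_{\delta_q}(H)>0$ and $Q(H)\leq C_{n,q}(\tr H)^q$.
\end{corollary}

\begin{proof}
The first inequality is clear if $\mu_n\geq0$. Otherwise, average the $n-1$
largest eigenvalues, whose mean is positive, and divide by that mean. We get
$(1,\ldots,1,-a)\in\Gamma_q$ with $a>0$. Lemma~\ref{lemtwo} with $m=1$ gives
$q<n/(1+a)$, which says that \eqref{eqFq} is positive. As
$F_{\delta_q}=\delta_q\tr H+(1-n\delta_q)\mu_n$, it follows that
$\mu_n\geq-C\tr H$. Hence $|H|\leq C\tr H$, and the second inequality follows.
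\end{proof}

\section{The envelope argument}

Consider the closed convex cone
\[
 \mathcal C=\{H\in\G_k:F_{\delta_q}(H)\geq0\}\supset\Gamma_q .
\]
Its dual cone contains $I$, and consists of positive semidefinite matrices
because $\mathcal C$ contains all such matrices. So $\mathcal C$ is the
intersection of the half-spaces $\{S:H\geq0\}$, where $S$ runs over the
positive definite elements of the dual cone. Call a function
\emph{admissible} if it is subharmonic for each of the corresponding constant
coefficient operators $S:D^2$.

Each of these operators is the Laplacian in suitable coordinates, so the
elementary properties of subharmonic functions apply \cite{AG}.
Admissibility is local, and is preserved by translations, averages, maxima,
and upper semicontinuous regularizations of locally bounded suprema.
A $C^{1,1}$ function is admissible exactly when its Hessian lies in
$\mathcal C$ almost everywhere. If a $C^2$ function touches an admissible
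function from above, its Hessian at that point lies in $\mathcal C$.

\begin{lemma}\label{lemenvelope}
Let $\psi:\R^n\to\R$ be bounded below, with $\psi-\frac L2|x|^2$ concave for
some $L>0$. Then there is a largest admissible function $z\leq\psi$. It
belongs to $C^{1,1}$, and $D^2z\notin\Gamma_q$ almost everywhere in
$\{z<\psi\}$.
\end{lemma}

\begin{proof}
Let $z$ be the supremum of all admissible minorants of $\psi$. Since $\psi$ is
continuous, the regularization of $z$ is again such a minorant, and so it
equals $z$. For each $e\in\R^n$, the function
\[
 \tfrac12\big[z(x+e)+z(x-e)-L|e|^2\big]
\]
is admissible and lies below $\psi$. It therefore lies below $z$. Thus the
radial mollifications $z_\varepsilon$ satisfy $D^2z_\varepsilon\leq LI$.
They also satisfy $\Delta z_\varepsilon\geq0$, so their Hessians are uniformly
bounded. Since $z$ is subharmonic, $z_\varepsilon\to z$ pointwise. Hence
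$z\in C^{1,1}$.

At almost every point $x_1$, the function $z$ has a second-order Taylor
polynomial $Z$. Suppose that $z(x_1)<\psi(x_1)$ and $D^2z(x_1)\in\Gamma_q$.
As $\Gamma_q$ is open, we can fix $\varepsilon>0$ so that
\[
 Z_r=Z+\varepsilon\big(\tfrac12r^2-|x-x_1|^2\big)
\]
is admissible. For small $r$ we have $Z_r\leq\psi$ in $B_r(x_1)$ and $Z_r<z$
on $\partial B_r(x_1)$. Replacing $z$ by $\max\{z,Z_r\}$ in this ball gives
an admissible minorant which exceeds $z$ at $x_1$, a contradiction.
\end{proof}

\begin{proposition}\label{propABP}
If $\Omega$ is bounded and open and $u$ is $C^2$ near $\overline\Omega$, then
\[
 \sup_\Omega u\leq\sup_{\partial\Omega}u+C_{n,q}(\diam\Omega)^{2-n/q}
 \Big(\int_{\Omega\cap\{-D^2u\in\Gamma_q\}}Q(-D^2u)\,dx\Big)^{1/q}.
\]
\end{proposition}

\begin{proof}
We may assume $\sup_\Omega u>\sup_{\partial\Omega}u$. The inequality is
invariant under translations and dilations, and under $u\mapsto cu+c'$ with
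$c>0$. So we can arrange that $w=-u$ satisfies
\[
 0\in\Omega,\qquad \diam\Omega=1,\qquad
 \min_{\overline\Omega}w=w(0)=-1,\qquad \min_{\partial\Omega}w=1 .
\]
We must then bound the integral below by a positive constant.

Put $\psi=\min\{w,\frac12|x|^2\}$ in $\Omega$ and $\psi=\frac12|x|^2$
elsewhere. Since $\overline\Omega\subset\overline{B_1}$, we have
$\psi=\frac12|x|^2$ near $\partial\Omega$. For large $L$ the function
$\psi-\frac L2|x|^2$ is locally concave, hence concave. Let $z$ be given by
Lemma~\ref{lemenvelope}, and let $E=\{z<\frac12|x|^2\}$.

First, $E\subset B_3$. Indeed, for $|y|\geq3$ the tangent plane
$y\cdot x-\frac12|y|^2$ lies below $\frac12|x|^2$, and it is less than $-1$
on $B_1$. It is thus an admissible minorant of $\psi$, and so
$z(y)=\frac12|y|^2$.

Second, $E$ contains a ball of fixed radius. Choose $0<\alpha<2-n/q$ and let
$\beta=2|x|^\alpha-1$. Away from the origin, the eigenvalues of $D^2\beta$ are
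a positive multiple of $(1,\ldots,1,\alpha-1)$. At this vector \eqref{eqFq}
equals $q(\alpha-1)+n-q<0$, so $D^2\beta\notin\mathcal C$. Hence $z-\beta$ has
no local maximum in $B_1\setminus\{0\}$. Since $z\leq\beta$ at the origin and
on $\partial B_1$, we get $z\leq\beta$ in $B_1$. Therefore $z<0$ in $B_r$ for
$r=2^{-1/\alpha}$, and $B_r\subset E$.

Almost everywhere outside $E$ we have $D^2z=I$. Proposition~\ref{propintegral}
now gives
\[
 Q(I)|B_r|\leq Q(I)|E|\leq\int_EQ(D^2z)\,dx .
\]
By Lemma~\ref{lemboundary}, the last integrand is positive only where
$D^2z\in\Gamma_q$. By Lemma~\ref{lemenvelope}, almost every such point of $E$
has $z=\psi$, and so belongs to $\Omega\cap\{z=w\}$. On this set $D^2z=D^2w$
almost everywhere. Consequently
\[
 Q(I)|B_r|\leq\int_{\Omega\cap\{D^2w\in\Gamma_q\}}Q(D^2w)\,dx .\qedhere
\]
\end{proof}

\section{Proof of the upper estimates}

For Theorem~\ref{thmtrace}, let $P=P_{\mathrm{tr}}(n,\delta)$. For
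Theorem~\ref{thmbox}, divide $A$ by $\lambda$ and let $P=P_n^*(\rho)$, which
is at most $P_n(\rho)$. In both cases $n/2\leq P<n$, by Lemma~\ref{lemK}(ii)
in the second. Given $p>P$, fix a noninteger $q$ with $P<q<\min\{p,n\}$.
We claim that, for some $c>0$ depending only on $n$, $q$ and the class,
\begin{equation}\label{eqclaim}
 A:H\geq c\tr H\qquad(H\in\Gamma_q).
\end{equation}

In the class \eqref{eqtrace} we have $\delta_q<\delta\leq1/n$. Since
$F_\delta$ is affine in $\delta$, there is $\tau\in(0,1]$ with
\[
 A:H\geq F_\delta(H)=(1-\tau)F_{\delta_q}(H)+\frac\tau n\tr H .
\]
So \eqref{eqclaim} follows from Corollary~\ref{cortrace}.

In the class \eqref{eqbox}, choose $\rho'>\rho$ with $P_n^*(\rho')<q$. Then
$A:H\geq M_\rho(H)=(1-\tau)M_{\rho'}(H)+\tau\tr H$ for some $\tau\in(0,1]$.
It suffices to show that $M_{\rho'}>0$ on $\Gamma_q$. Suppose that
$\mu\in\Gamma_q$ and $M_{\rho'}(\mu)\leq0$. Then $\mu$ has $m$ negative
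entries, with $1\leq m<n$. Average these, average the other entries, and
rescale. By Lemma~\ref{lemtransfer} we obtain $v_m\in\Gamma_q$ with
$a\geq(n-m)/(m\rho')$. Raising the negative entries, we may assume equality
here. Lemma~\ref{lemtwo} gives $q<\kappa_{n,m}(\rho')$, contrary to the choice
of $\rho'$. This proves \eqref{eqclaim}.

By \eqref{eqclaim} and Corollary~\ref{cortrace}, we have
$Q(-D^2u)\leq C[(A:D^2u)^-]^q$ wherever $-D^2u\in\Gamma_q$. Let
$\Omega_j=\{x\in\Omega:\dist(x,\partial\Omega)>1/j\}$. For $u$ smooth near
$\overline{\Omega_j}$, Proposition~\ref{propABP} yields
\[
 \sup_{\Omega_j}u\leq\sup_{\partial\Omega_j}u
 +C(\diam\Omega)^{2-n/q}\norm{(A:D^2u)^-}_{L^q(\Omega_j)} .
\]
The same holds for $u\in W^{2,p}_{\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$,
because its mollifications converge uniformly on $\overline{\Omega_j}$ and in
$W^{2,q}(\Omega_j)$, and $A$ is bounded. Let $j\to\infty$, and apply
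H\"older's inequality with $|\Omega|\leq|B_1|(\diam\Omega)^n$. This gives
\eqref{eqmax} and completes the proof of Theorems~\ref{thmtrace}
and~\ref{thmbox}. \qed

\section{Failure at and below the critical exponents}

We prove Theorem~\ref{thmsharp}. The argument is a dual form of the laminate
construction in \cite{CTW}, from which we take the choice of spectra and the
perturbation of $a$ at the endpoint. The laminates are replaced by the relaxed
energy familiar from the calculus of variations \cite{Dacorogna}.

Let $n\geq3$, and take $\lambda=1$ in \eqref{eqbox}. Suppose that, for some
finite $p\geq1$, estimate \eqref{eqmax} holds on $B_1$ with one constant, for
all smooth $A$ in one of the two classes and all smooth $u$ vanishing on
$\partial B_1$. The classes are convex, so by mollification it also holds for
measurable $A$. We must show that $p$ exceeds the threshold.

Each class contains a multiple of $I$. The unbounded function
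$\log\log(1/|x|)$ belongs to $W^{2,n/2}$ near the origin. Cutting it off and
mollifying shows that $p>n/2$. In particular $p>1$.

Let $F$ be $F_\delta$ or $M_\rho$, according to the class, and let
$G=(F^+)^p$. For $\mu\in\R^n$, with entries in any order, set
\[
 W(\mu)=\inf_\phi\int_{[0,1]^n}G(\diag\mu+D^2\phi)\,dx,
\]
where $\phi$ runs over the $\mathbb Z^n$-periodic $C^{1,1}$ functions.
Smooth $\phi$ give the same infimum. The function $W$ is symmetric,
nondecreasing in each entry, and positively homogeneous of degree $p$, and
$0\leq W\leq G$.

\begin{lemma}\label{lemW}
The function $W$ is convex in each entry, and $W(1,\ldots,1)>0$.
\end{lemma}

\begin{proof}
Let $\mu=\theta\nu^1+(1-\theta)\nu^2$, where $0<\theta<1$ and $\nu^1,\nu^2$
differ only in the $i$th entry. There is a periodic $\zeta(x_i)\in C^{1,1}$
such that $\diag\mu+D^2\zeta$ equals $\diag\nu^1$ and $\diag\nu^2$ on two
slabs of the unit cube, of volumes $\theta$ and $1-\theta$. Take periodic
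cutoffs $\chi_1,\chi_2$ supported in these slabs, and smooth competitors
$\phi_1,\phi_2$ for $W(\nu^1),W(\nu^2)$. Test $W(\mu)$ with
\[
 \zeta+N^{-2}\big[\chi_1(x)\phi_1(Nx)+\chi_2(x)\phi_2(Nx)\big],\qquad N\in\mathbb N .
\]
The Hessian of this function is
$D^2\zeta+\sum_l\chi_l\,(D^2\phi_l)(Nx)+O(1/N)$. Let $N\to\infty$, and then
let the sets $\{\chi_l=1\}$ exhaust the slabs. This gives
$W(\mu)\leq\theta W(\nu^1)+(1-\theta)W(\nu^2)$.

Next let $\phi$ be smooth and periodic, let $\chi\in C_c^\infty(B_1)$ be a
cutoff, and put
\[
 u=\tfrac12(1-|x|^2)-N^{-2}\chi(x)\phi(Nx).
\]
Choose a measurable $A$ in the class with $A:(-D^2u)=F(-D^2u)$. The assumed
estimate gives $u(0)\leq C(\int_{B_1}G(-D^2u))^{1/p}$. Passing to the limit as
before, we find $\int_{[0,1]^n}G(I+D^2\phi)\,dx\geq c>0$, with $c$ independent
of $\phi$.
\end{proof}

By Lemma~\ref{lemW}, on any coordinate box $W$ lies below the function which
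is affine in each variable and agrees with $W$ at the vertices. Let $w_i$ be
the value of $W$ at a vector with $i$ ones and $n-i$ zeros. Let $i_0$ be the
least $i$ with $w_i>0$. On the box $[0,1]^{i_0}\times\{0\}$ we get
$s^pw_{i_0}\leq s^{i_0}w_{i_0}$ for $0<s<1$. Hence $p\geq i_0$.

For the class \eqref{eqbox}, take any $1\leq m<d\leq n$ and put
$a_0=(d-m)/(m\rho)$. For the class \eqref{eqtrace}, take $d=n$, $m=1$ and
$a_0=(n-1)\delta/[1-(n-1)\delta]$. Then $\kappa=\kappa(d,m,a_0)$ equals
$\kappa_{d,m}(\rho)$ or $n[1-(n-1)\delta]$, respectively. It remains to show
that $p>\kappa$. If $d<i_0$, this follows from $\kappa<d$. So assume that
$w_d>0$.

Let $a=a_0-\eta$ with $\eta>0$ small, and put $h_j=W(v_j,0,\ldots,0)$. In both
classes $F(v_m,0,\ldots,0)$ is a constant multiple of $\eta$. Thus
\[
 w_d=h_0\geq h_1\geq\cdots\geq h_m\geq0,\qquad h_m\leq C\eta^p .
\]
Let $\Psi$ be affine in each variable and equal to $W(\cdot,0,\ldots,0)$ on
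$\{-a,1\}^d$. Then $s^ph_j\leq\Psi(sv_j)$ for $0<s\leq1$, with equality at
$s=1$. By Lemma~\ref{lemK}(i), formula \eqref{eqT} and the monotonicity of $h$,
\[
 ph_j\geq(T_ah)_j\geq(T_{a_0}h)_j+c\eta(h_j-h_{j+1})\qquad(0\leq j<m).
\]
Sum these inequalities against the weights in \eqref{eqpair} for $a_0$.
With new constants independent of $\eta$, we obtain
\[
 (p-\kappa)\sum_{j<m}\ell_jh_j\geq c\eta(h_0-h_m)-\ell_*h_m
 \geq c\eta w_d-C\eta^p .
\]
Since $p>1$, the right side is positive for small $\eta$. Hence $p>\kappa$,
which proves the first assertion of Theorem~\ref{thmsharp}.

Finally, Section 6 established the estimate for every $p>P_n^*(\rho)$. So
$P_n(\rho)\leq P_n^*(\rho)$, and the opposite inequality is immediate from
\eqref{eqP}. \qed

\end{document}
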